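\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\curvearrowright}
\newcommand{\resto}{\upharpoonright}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Mixing actions are disjoint from actions with infinite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob proved that every non-trivial totally ergodic action of a countably infinite group is free up to a finite normal subgroup. Equivalently, a totally ergodic action has no non-trivial factor in common with an action whose stabilizers are infinite. We prove that two such actions are in fact disjoint in the sense of Furstenberg. In particular, mixing and mildly mixing actions are disjoint from all invariant random subgroups. Ergodicity need only be assumed for the infinite subgroups of the stabilizers, and if these subgroups are allowed finitely many ergodic components then every joining is still absolutely continuous with respect to the product measure.

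The proof does not use the Feit--Thompson theorem, and so it answers Tucker-Drob's question of whether his theorem has a direct ergodic theoretic proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bm a=\Gamma\cc(X,\mu)$ and $\bm b=\Gamma\cc(Y,\nu)$ be measure preserving actions of a countably infinite group $\Gamma$ on standard probability spaces. A \emph{joining} of $\bm a$ and $\bm b$ is a $\Gamma$-invariant probability measure $\lambda$ on $X\times Y$ with marginals $\mu$ and $\nu$. The actions are \emph{disjoint} if $\mu\times\nu$ is their only joining \cite{Fu67}. Our subject is the extent to which large stabilizers in $\bm b$ force it to be disjoint from $\bm a$.

The simplest case is that of a subgroup $\Lambda$ which fixes every point of $Y$ and acts ergodically on $X$. For each Borel set $B\subseteq Y$ the measure $D\mapsto\lambda(D\times B)$ is then $\Lambda$-invariant and dominated by $\mu$, so it is a multiple of $\mu$. This proves the following.

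\begin{proposition}\label{prop:kernel}
If some subgroup of $\Gamma$ acts ergodically in $\bm a$ and trivially in $\bm b$, then $\bm a$ and $\bm b$ are disjoint.
\end{proposition}

The argument breaks down when the stabilizer $\Gamma_y$ varies with $y\in Y$. The conditional measure of $\lambda$ over $y$ is still $\Gamma_y$-invariant, but it may be singular to $\mu$. Disjointness can indeed fail even though almost every $\Gamma_y$ acts ergodically on $X$ (Example \ref{ex:sym}).

A stronger assumption is that $\bm a$ be \emph{totally ergodic}, meaning that all infinite subgroups of $\Gamma$ act ergodically. This holds whenever $\bm a$ is mixing or mildly mixing. Tucker-Drob determined the stabilizers of such actions.

\begin{theorem}[Tucker-Drob \cite{TD15}]\label{thm:TD}
For every non-trivial totally ergodic action of $\Gamma$, almost all stabilizers coincide with a single finite normal subgroup.
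\end{theorem}

Factors inherit total ergodicity, and they also inherit the property of having infinite stabilizers. Theorem \ref{thm:TD} therefore says that a totally ergodic action has no non-trivial factor in common with an action whose stabilizers are infinite. Disjointness is in general strictly stronger than the absence of common factors \cite{Ru79}. We show that it holds here, and we do so under a weaker hypothesis.

\begin{definition}
A measure preserving action of a countably infinite group is \emph{almost totally ergodic} if its restriction to each infinite subgroup has only finitely many ergodic components.
\end{definition}

Every ergodic action of $\Z$ is almost totally ergodic. So is the product of a totally ergodic action with an action on a finite set.

\begin{theorem}\label{thm:main}
Let $\bm a=\Gamma\cc(X,\mu)$ and $\bm b=\Gamma\cc(Y,\nu)$ be measure preserving actions of a countably infinite group $\Gamma$. Suppose that for $\nu$-almost every $y$ the stabilizer $\Gamma_y$ is infinite and $\bm a\resto\Gamma_y$ is almost totally ergodic. Then every joining of $\bm a$ and $\bm b$ is absolutely continuous with respect to $\mu\times\nu$. If moreover $\bm a\resto\Gamma_y$ is ergodic for $\nu$-almost every $y$, then $\bm a$ and $\bm b$ are disjoint.
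\end{theorem}

An \emph{invariant random subgroup} is a conjugation invariant Borel probability measure on the space of subgroups of $\Gamma$ \cite{AGV14}. We regard it as a measure preserving action, by conjugation.

\begin{corollary}\label{cor:disjoint}
A totally ergodic action $\bm a$ of $\Gamma$ is disjoint from every action whose stabilizers are almost all infinite, and from every invariant random subgroup. Consequently, under any joining of $\bm a$ with any measure preserving action $\bm b$, the subgroup $\Gamma_y$ is independent of the point $x$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:disjoint} from Theorem \ref{thm:main}]
The first assertion is a special case of the theorem. For the second it is enough to check that an invariant random subgroup $H$ almost surely has infinite normalizer, a fact also used in \cite{Me16}. This is clear when $H$ is infinite. There are only countably many finite subgroups, so almost every finite $H$ is an atom. It then has finitely many conjugates, and its normalizer has finite index. For the last assertion, push the joining forward by $(x,y)\mapsto(x,\Gamma_y)$.
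\end{proof}

Theorem \ref{thm:TD} is the case of the diagonal joining of $\bm a$ with itself. There $\Gamma_x$ is independent of $x$, so it is almost surely equal to a fixed subgroup $N$. This subgroup is normal, and it is finite because it does not act ergodically. The diagonal joining also gives almost freeness for a larger class of actions.

\begin{corollary}\label{cor:free}
Let $\bm b=\Gamma\cc(Y,\nu)$ be a measure preserving action satisfying one of the following.
\begin{enumerate}
\item $\bm b$ is ergodic, and there is a totally ergodic action from which it is not disjoint.
\item $\bm b$ is almost totally ergodic and $\nu$ is non-atomic.
\end{enumerate}
Then some finite normal subgroup of $\Gamma$ contains almost every stabilizer of $\bm b$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:free} from Theorem \ref{thm:main}]
Let $Y_\infty$ be the invariant set of points with infinite stabilizer. In case (1) it is not conull by Corollary \ref{cor:disjoint}, so it is null. In case (2) it is null as well. Otherwise the restriction of $\bm b$ to $Y_\infty$ would be almost totally ergodic with infinite stabilizers, and its diagonal self-joining, being singular to the product measure, would contradict Theorem \ref{thm:main}.

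Each of the finitely many ergodic components of $\bm b$ therefore contains a non-null set on which the stabilizer is a fixed finite subgroup. As $\nu$ is finite and invariant, this subgroup has finitely many conjugates, and almost every stabilizer in the component is one of them. Thus almost all stabilizers lie in one finite, conjugation invariant set of elements of finite order. Such a set generates a finite normal subgroup by Dicman's lemma \cite[14.5.7]{Ro96}.
\end{proof}

Case (1) includes all non-trivial ergodic quasifactors of a totally ergodic action, in the sense of \cite{Gl83}. The stabilizers need not themselves be normal. For instance, $\Z\times S_3$ acts on the product of an irrational rotation with $\{1,2,3\}$, and this action satisfies both (1) and (2).

The condition on stabilizers in Corollary \ref{cor:disjoint} is the best possible one. Write $\bm s_\Gamma$ for the Bernoulli shift of $\Gamma$ on $[0,1]^\Gamma$, given by $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. The \emph{stabilizer type} of $\bm b$ is the distribution of $\Gamma_y$.

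\begin{corollary}\label{cor:sharp}
For a measure preserving action $\bm b$ of $\Gamma$, the following conditions are equivalent.
\begin{enumerate}
\item Almost every stabilizer of $\bm b$ is infinite.
\item Every action with the stabilizer type of $\bm b$ is disjoint from every totally ergodic action.
\item Every action with the stabilizer type of $\bm b$ is disjoint from $\bm s_\Gamma$.
\end{enumerate}
Furthermore, $\bm s_\Gamma$ is disjoint from all non-free ergodic actions of $\Gamma$ if and only if $\Gamma$ has no non-trivial finite normal subgroup.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:sharp} from Theorem \ref{thm:main}]
Corollary \ref{cor:disjoint} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds because $\bm s_\Gamma$ is mixing. Suppose that (1) fails. Sample $x\in[0,1]^\Gamma$ and $y\in Y$ independently, and define $\omega\in[0,1]^\Gamma$ by
\[
\omega(\delta)=\max_{h\in\Gamma_y}x(h\delta)
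\]
if $\Gamma_y$ is finite, and by $\omega=0$ otherwise. The map $(x,y)\mapsto(\omega,y)$ is equivariant, and the stabilizer of $(\omega,y)$ is $\Gamma_y$. So the distribution of $(\omega,y)$ defines an action with the stabilizer type of $\bm b$, joined to $\bm s_\Gamma$. The event that $\Gamma_y$ is finite and $\omega(e)\le1/2$ has positive probability and forces $x(e)\le1/2$. Hence this joining is not the product, and (3) fails.

If $\Gamma$ has no non-trivial finite normal subgroup, the last assertion follows from Corollary \ref{cor:free}(1). If $N$ is such a subgroup, the formula for $\omega$ with $N$ in place of $\Gamma_y$ defines a non-trivial factor of $\bm s_\Gamma$ on which $N$ acts trivially. This factor is ergodic, non-free, and not disjoint from $\bm s_\Gamma$.
\end{proof}

The proof of Theorem \ref{thm:TD} in \cite{TD15} appeals to the existence of infinite abelian subgroups in infinite locally finite groups \cite{HK64,Ka63}, and through it to the Feit--Thompson theorem. That paper ends by asking for a direct ergodic theoretic proof. Theorem \ref{thm:main} provides one, since the only finite group theory in its proof is the orbit counting formula. The same formula gives a second and shorter proof, which needs no invariant measure.

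\begin{theorem}\label{thm:nonsing}
Let $\Gamma\cc(X,\mu)$ be a nonsingular action on a non-atomic standard probability space, and suppose that every infinite subgroup of $\Gamma$ acts ergodically. Then almost all stabilizers coincide with a single finite normal subgroup.
\end{theorem}

If one grants \cite{HK64,Ka63}, then Theorem \ref{thm:nonsing} and Corollary \ref{cor:free}(2) can also be reached by modifying the argument of \cite{TD15}. Theorem \ref{thm:main} needs more, because an abelian subgroup found inside $\Gamma_y$ depends on $y$ and will typically fix only a null set.

The closest other results that we know of concern entropy. Positive entropy forces finite stabilizers on a non-null set, by Weiss \cite{We03} for amenable groups and by Meyerovitch \cite{Me16} for sofic groups. When $\Gamma$ is amenable and $\bm a$ is Bernoulli, Corollary \ref{cor:disjoint} can be obtained by combining this with the disjointness of zero entropy from completely positive entropy \cite{GTW00}. That route says nothing about mixing actions of zero entropy, and for non-amenable groups zero entropy does not imply disjointness from Bernoulli shifts \cite{Bo16}. In a different direction, \cite{ACTT23} and \cite{Ch26} prove freeness for special classes of actions of mixed identity-free groups.

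\section{Preliminary Definitions and Notation}

The identity of $\Gamma$ is written $e$. For a subgroup $L\le\Gamma$ and $S\subseteq\Gamma$, the centralizer of $S$ in $L$ is $C_L(S)$. A group is \emph{locally finite} if its finitely generated subgroups are finite. Given an action of $\Gamma$, we write $\Fix(S)$ for the set of points fixed by all elements of $S$. Note that $\gamma\Fix(S)=\Fix(\gamma S\gamma^{-1})$.

All actions are Borel actions on standard Borel spaces. An action on $(X,\mu)$ is \emph{non-trivial} if $\mu$ is not a point mass, and \emph{nonsingular} if it preserves the collection of $\mu$-null sets. The restriction of $\bm a$ to a subgroup $\Lambda$ is $\bm a\resto\Lambda$. It has \emph{finitely many ergodic components} if $X$ is a finite disjoint union of non-null $\Lambda$-invariant Borel sets, on each of which $\Lambda$ acts ergodically.

Let $P(X)$ be the standard Borel space of Borel probability measures on $X$. Fix a countable algebra $\mathcal D$ generating the Borel sets of $X$. By the monotone class theorem, an inequality between finite measures holds on all Borel sets once it holds on $\mathcal D$. We call $\theta\in P(X)$ \emph{bounded} if $\theta\le c\mu$ for some constant $c$. When $\mu$ is invariant, the bounded measures form a $\Gamma$-invariant Borel subset of $P(X)$.

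A joining $\lambda$ of $\bm a$ and $\bm b$ disintegrates as $\lambda=\int\lambda_y\times\delta_y\,d\nu(y)$. Here $y\mapsto\lambda_y\in P(X)$ is Borel, $\int\lambda_y\,d\nu=\mu$, and $\lambda_{\gamma y}=\gamma_*\lambda_y$ for all $\gamma$ and almost all $y$.

We use the mean ergodic theorem in the following form, valid for every subgroup $\Lambda\le\Gamma$. If $u\in L^2(Y,\nu)$, then the conditional expectation $E_\Lambda u$ of $u$ on the $\Lambda$-invariant sets lies in the norm closed convex hull of the functions $y\mapsto u(ty)$, $t\in\Lambda$. (It is the element of least norm in that hull.)

\section{Proof of Theorem \ref{thm:main}}

We need two lemmas. The first rests on a standard count for finite permutation groups.

\begin{lemma}\label{lem:count}
Let a locally finite group $L$ act on a set, and let $g\in L$ have finite centralizer in $L$. Then each $L$-orbit contains at most $|C_L(g)|$ points fixed by $g$.
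\end{lemma}

\begin{proof}
Any finite subset of an $L$-orbit lies in a single orbit $O$ of some finite subgroup $F\le L$ containing $g$. The orbit counting formula gives $\sum_{h\in F}|\Fix(h)\cap O|=|F|$. Each of the $|F|/|C_F(g)|$ conjugates of $g$ in $F$ contributes $|\Fix(g)\cap O|$ to this sum. Hence $|\Fix(g)\cap O|\le|C_F(g)|\le|C_L(g)|$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose that $\bm a\resto\Lambda$ has finitely many ergodic components.
\begin{enumerate}
\item[(i)] There is a constant $c$ such that $\theta\le c\mu$ for every $\Lambda$-invariant $\theta\in P(X)$ with $\theta\ll\mu$.
\item[(ii)] Let $(Z,\rho)$ be a finite measure space and let $z\mapsto\theta_z\in P(X)$ be measurable. If almost every $\theta_z$ is $\Lambda$-invariant and $\int\theta_z\,d\rho\ll\mu$, then almost every $\theta_z$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be the ergodic components. In (i) the density $d\theta/d\mu$ is $\Lambda$-invariant, so it is constant on each $X_i$. Its value there is at most $1/\mu(X_i)$, and we may take $c=\max_i1/\mu(X_i)$.

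For (ii), apply (i) to $\rho(B)^{-1}\int_B\theta_z\,d\rho$, where $B\subseteq Z$ is non-null. We get $\int_B\theta_z(D)\,d\rho\le c\mu(D)\rho(B)$ for all $B$ and all $D\in\mathcal D$. Since $\mathcal D$ is countable, almost every $z$ satisfies $\theta_z(D)\le c\mu(D)$ for all $D\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda$ be a joining. We will show that $\lambda_y$ is bounded for almost every $y$, which implies $\lambda\ll\mu\times\nu$. The last assertion of the theorem follows too, since the density $d\lambda_y/d\mu$ is $\Gamma_y$-invariant and so equals $1$ when $\Gamma_y$ acts ergodically.

Assume instead that $\lambda_y$ is unbounded on a non-null set. Replace $Y$ by a suitable invariant Borel set of positive measure, and renormalize $\nu$. We may then suppose that $\int\lambda_y\,d\nu\ll\mu$ and that the following hold for \emph{every} $y\in Y$.
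\begin{enumerate}
\item[(a)] $\lambda_{\gamma y}=\gamma_*\lambda_y$ for all $\gamma\in\Gamma$.
\item[(b)] $\lambda_y$ is not bounded.
\item[(c)] $\Gamma_y$ is infinite and $\bm a\resto\Gamma_y$ is almost totally ergodic.
\item[(d)] $\nu(\Fix(S))>0$ for every finite $S\subseteq\Gamma_y$.
\end{enumerate}
To arrange (d), delete those sets $\Fix(S)$, with $S$ finite, which are null. Their union is an invariant null set.

\medskip
\noindent\emph{Step 1. If $L$ is an infinite subgroup of some stabilizer $\Gamma_y$, then almost every $L$-orbit in $Y$ is infinite.}

Let $Z\subseteq Y$ be the set of points with finite $L$-orbit. For $z\in Z$ put
\[
\theta_z=\frac1{|Lz|}\sum_{z'\in Lz}\lambda_{z'},
\]
which is $L$-invariant by (a). If $\mu(D)=0$ then $\lambda_z(D)=0$ for almost every $z$, and hence at all points of almost every orbit. Thus $\int_Z\theta_z\,d\nu\ll\mu$. By (c) and Lemma \ref{lem:bounded}(ii), $\theta_z$ is bounded for almost every $z\in Z$. So is $\lambda_z$, because $\lambda_z\le|Lz|\,\theta_z$. It follows from (b) that $Z$ is null.

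\medskip
\noindent\emph{Step 2. Every stabilizer $\Gamma_y$ is locally finite, and every finite abelian subgroup of $\Gamma_y$ has infinite centralizer in $\Gamma_y$.}

Let $S\subseteq\Gamma_y$ be finite. By (d), the points with a one-point $\langle S\rangle$-orbit form a non-null set, so $\langle S\rangle$ is finite by Step 1. (This is the local finiteness argument of \cite{TD15}, which is also credited there to Creutz and Peterson \cite{CP17}.)

We claim next that if $L\le\Gamma_y$ is infinite and $g\in L$, then $C_L(g)$ is infinite. Suppose that $|C_L(g)|=k<\infty$, and write $L$ as an increasing union of finite subgroups $F_n$. Averaging the indicator of $\Fix(g)$ over $F_n$ and applying Lemma \ref{lem:count}, we obtain
\[
\nu(\Fix(g))=\int\frac{|\Fix(g)\cap F_nz|}{|F_nz|}\,d\nu(z)\le\int\frac{k}{|F_nz|}\,d\nu(z).
\]
The right side tends to $0$ by Step 1 and dominated convergence. This contradicts (d) and proves the claim.

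Now let $K=\{g_1,\dots,g_m\}\le\Gamma_y$ be abelian. Put $L_0=\Gamma_y$ and $L_i=C_{L_{i-1}}(g_i)$. Each $L_i$ contains $K$, so the claim shows inductively that each $L_i$ is infinite. The last of these groups is $C_{\Gamma_y}(K)$.

\medskip
Give $Y$ a Polish topology that generates its Borel structure. By Lusin's theorem there is a compact set $Q\subseteq Y$ with $\nu(Q)>0$ such that the countably many functions
\[
y\mapsto\lambda_y(D)\quad(D\in\mathcal D),\qquad 1_{\Fix(\gamma)}\quad(\gamma\in\Gamma)
\]
all have continuous restrictions to $Q$. Put $\epsilon=\nu(Q)/2$ and $u=1_Q-\epsilon$.

\medskip
\noindent\emph{Step 3. There are finite abelian subgroups $K_0\subsetneq K_1\subsetneq\cdots$ of $\Gamma$ and Borel sets $B_n\subseteq\Fix(K_n)$ such that $B_n$ is $C_\Gamma(K_n)$-invariant and $\int_{B_n}u\,d\nu>0$.}

Start with $K_0=\{e\}$ and $B_0=Y$. Suppose that $K_n$ and $B_n$ have been chosen. Let $C=C_\Gamma(K_n)$ and let $v$ be a $C$-invariant Borel version of $E_Cu$. Since $B_n$ is $C$-invariant, $\int_{B_n}v\,d\nu=\int_{B_n}u\,d\nu>0$. The $C$-invariant set
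\[
B=\{y\in B_n: v(y)>0\}
\]
is therefore non-null.

For $y\in B$ we have $K_n\le\Gamma_y$, so by Step 2 the point $y$ is fixed by some element of $C\setminus K_n$. As $C$ is countable, there is $g\in C\setminus K_n$ for which $B'=B\cap\Fix(g)$ is non-null. This $g$ has finite order, again by Step 2. We have $\int_{B'}v\,d\nu>0$, and $v$ is a norm limit of convex combinations of $C$-translates of $u$. So some $t\in C$ satisfies
\[
\int_{tB'}u\,d\nu=\int_{B'}u(ty)\,d\nu(y)>0 .
\]
Define
\[
K_{n+1}=\langle K_n,\,tgt^{-1}\rangle,\qquad B_{n+1}=tB'=B\cap\Fix(tgt^{-1}).
\]
Because $t$ centralizes $K_n$, the element $tgt^{-1}$ lies in $C\setminus K_n$. Hence $K_{n+1}$ is a finite abelian group properly containing $K_n$. The set $B_{n+1}$ is contained in $\Fix(K_{n+1})$, and it is invariant under $C\cap C_\Gamma(tgt^{-1})=C_\Gamma(K_{n+1})$. This completes the recursion.

\medskip
\noindent\emph{Step 4. Passing to the limit.}

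Let $A=\bigcup_nK_n$, an infinite abelian subgroup of $\Gamma$. The inequality in Step 3 says that
\begin{equation}\label{eq:density}
\nu(B_n\cap Q)>\epsilon\,\nu(B_n).
\end{equation}
Let $\rho_n$ be the normalized restriction of $\nu$ to $B_n\cap Q$, and let $\rho\in P(Q)$ be the weak$^*$ limit of a subsequence of $(\rho_n)$. The set $Q\cap\Fix(K_m)$ is closed and carries $\rho_n$ for all $n\ge m$, so it carries $\rho$. Thus $\rho$ is concentrated on $Q\cap\Fix(A)$. In particular $A\le\Gamma_y$ for some $y\in Y$, and (c) shows that $\bm a\resto A$ has finitely many ergodic components. Let $c$ be the constant which Lemma \ref{lem:bounded}(i) provides for $A$.

Since $A$ centralizes $K_n$, it preserves $B_n$. The probability measure $\nu(B_n)^{-1}\int_{B_n}\lambda_y\,d\nu$ is therefore $A$-invariant. It is absolutely continuous with respect to $\mu$, so it is at most $c\mu$. Together with \eqref{eq:density} this gives
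\[
\int\lambda_y(D)\,d\rho_n(y)\le\frac1{\epsilon\,\nu(B_n)}\int_{B_n}\lambda_y(D)\,d\nu(y)\le\frac c\epsilon\,\mu(D)\qquad(D\in\mathcal D).
\]
The integrand is continuous on $Q$, so the same bound holds for $\rho$. Hence $\int\lambda_y\,d\rho\le(c/\epsilon)\mu$. By (a), the measure $\lambda_y$ is $A$-invariant for every $y\in\Fix(A)$, and so for $\rho$-almost every $y$. Lemma \ref{lem:bounded}(ii) now shows that $\lambda_y$ is bounded for $\rho$-almost every $y$. This contradicts (b), which holds at every point of $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonsing}}

The outline below is that of \cite{TD15}, with Lemma \ref{lem:count} taking the place of the Hall--Kulatilaka--Kargapolov theorem. A non-trivial totally ergodic measure preserving action has no atoms, since an atom would be fixed by a subgroup of finite index. So this section is also a complete proof of Theorem \ref{thm:TD}.

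\begin{proof}[Proof of Theorem \ref{thm:nonsing}]
We first check the following.
\begin{enumerate}
\item[($*$)] If $\Lambda\le\Gamma$ is infinite and a Borel set $E$ meets each $\Lambda$-orbit in a finite set, then $E$ is null.
\end{enumerate}
Fix a Borel linear order on $X$, and let $T$ be the Borel set of points $x\in E$ which are least in $E\cap\Lambda x$. Then $E\subseteq\Lambda T$. If $E$ is non-null then so is $T$, and we can split $T$ into two non-null Borel sets. Their $\Lambda$-saturations are disjoint, which contradicts ergodicity and proves ($*$).

In particular $\Fix(\Lambda)$ is null for each infinite $\Lambda$. The normal subgroup $N=\{\gamma:\mu(\Fix(\gamma))=1\}$ is therefore finite. After deleting an invariant null set we may assume that $\Fix(S)$ is non-null whenever $S$ is a finite subset of a stabilizer. All stabilizers are then locally finite.

Suppose that some stabilizer $L$ is infinite, and choose $g\in L\setminus N$. The set $\Fix(g)$ is neither null nor conull, and it is invariant under $C_\Gamma(g)$. So $C_\Gamma(g)$ is finite. By Lemma \ref{lem:count}, $\Fix(g)$ meets every $L$-orbit in a finite set, contrary to ($*$).

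All stabilizers are thus finite, and $E=\{x:\Gamma_x=K\}$ is non-null for some finite subgroup $K$. If $x$ and $\gamma x$ both lie in $E$ then $\gamma$ normalizes $K$. By ($*$) with $\Lambda=\Gamma$, the normalizer of $K$ must be infinite. It preserves $E$, so $E$ is conull and $K=N$.
\end{proof}

Atoms must be excluded from Theorem \ref{thm:nonsing}. Let $\Gamma$ be an infinite simple group whose proper non-trivial subgroups have prime order \cite{Ol82}, and let $K$ be one of those subgroups. The action on $\Gamma/K$, with any fully supported probability measure, is ergodic for the only infinite subgroup of $\Gamma$. Its stabilizers are not normal.

\section{Two Examples}

The first example shows that it does not suffice in Theorem \ref{thm:main} for the stabilizers themselves to act ergodically. The second shows that Corollary \ref{cor:disjoint} is not a consequence of disjointness of unitary representations.

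\begin{example}\label{ex:sym}
Let $\Gamma$ be the group of finitely supported permutations of $\N$, and let $\bm a=\bm b$ be its action on $\{0,1\}^\N$ with the uniform product measure. This is one of the non-free actions studied by Vershik \cite{Ve12}. For almost every $y$ the sets $I_0=y^{-1}(0)$ and $I_1=y^{-1}(1)$ are infinite, and $\Gamma_y$ is the direct product of their groups of finitely supported permutations. By the Hewitt--Savage law each factor acts ergodically on the corresponding space $\{0,1\}^{I_j}$. So $\Gamma_y$ acts ergodically on $\{0,1\}^\N$. Nevertheless the diagonal joining is singular to the product measure.
\end{example}

\begin{example}\label{ex:lamp}
Let $\Gamma=V\rtimes\langle s\rangle$ be the lamplighter group, where $V=\bigoplus_\Z\Z/2\Z$, and let $\widehat V$ be the group of characters $\chi:V\to\{\pm1\}$. Give $Y=\widehat V\times\{\pm1\}\times\{\pm1\}^\Z$ its Haar measure, and define $\bm b$ by
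\[
v(\chi,t,w)=(\chi,\chi(v)t,w)\quad(v\in V),\qquad s(\chi,t,w)=(s\chi,t,\sigma w).
\]
Here $(s\chi)(v)=\chi(s^{-1}vs)$ and $(\sigma w)_i=w_{i+1}$. A $V$-invariant function does not depend on $t$, and $s$ acts on the remaining coordinates as a Bernoulli shift, so $\bm b$ is ergodic. The stabilizer of $(\chi,t,w)$ contains the infinite group $\ker\chi$. Hence $\bm b$ is disjoint from every totally ergodic action, and in particular from $\bm s_\Gamma$.

On the other hand, the function $f(\chi,t,w)=tw_0$ satisfies
\[
f(s^nv(\chi,t,w))=\chi(v)\,t\,w_n .
\]
Its translates are therefore orthonormal. Thus the Koopman representation of $\bm b$ contains the regular representation of $\Gamma$, as does that of $\bm s_\Gamma$.
\end{example}

\section{A Question}

Step 4 in the proof of Theorem \ref{thm:main} needs the constant of Lemma \ref{lem:bounded}(i), which is unavailable when there are infinitely many ergodic components. Part (ii) of that lemma does survive for countably many components, with absolute continuity in place of boundedness. We have not been able to decide whether the theorem does.

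\begin{question}
Suppose that every infinite subgroup of $\Gamma$ has only countably many ergodic components in $\bm a$, and that almost every stabilizer of $\bm b$ is infinite. Must every joining of $\bm a$ and $\bm b$ be absolutely continuous with respect to the product measure?
\end{question}

\begin{thebibliography}{ACTT23}

\bibitem[AGV14]{AGV14} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. 163 (2014), 465--488.

\bibitem[ACTT23]{ACTT23} V. Alekseev, A. Carderi, A. Thom and R. Tucker-Drob, \emph{About discrete subgroups of full groups of measure preserving equivalence relations}, arXiv:2309.08400.

\bibitem[Bo16]{Bo16} L. Bowen, \emph{Zero entropy is generic}, Entropy 18 (2016); arXiv:1603.02621.

\bibitem[Ch26]{Ch26} S. Chakraborty, \emph{On essential freeness of actions of mixed identity-free groups}, arXiv:2607.26267.

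\bibitem[CP17]{CP17} D. Creutz and J. Peterson, \emph{Stabilizers of ergodic actions of lattices and commensurators}, Trans. Amer. Math. Soc. 369 (2017), 4119--4166.

\bibitem[Fu67]{Fu67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem[Gl83]{Gl83} S. Glasner, \emph{Quasi-factors in ergodic theory}, Israel J. Math. 45 (1983), 198--208.

\bibitem[GTW00]{GTW00} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000), 1355--1370.

\bibitem[HK64]{HK64} P. Hall and C. R. Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. 39 (1964), 235--239.

\bibitem[Ka63]{Ka63} M. I. Kargapolov, \emph{On a problem of O. Yu. Schmidt}, Sibirsk. Mat. Zh. 4 (1963), 232--235.

\bibitem[Me16]{Me16} T. Meyerovitch, \emph{Positive sofic entropy implies finite stabilizer}, Entropy 18 (2016); arXiv:1504.08137.

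\bibitem[Ol82]{Ol82} A. Yu. Ol'shanskii, \emph{Groups of bounded period with subgroups of prime order}, Algebra i Logika 21 (1982), 553--618.

\bibitem[Ro96]{Ro96} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem[Ru79]{Ru79} D. J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. 35 (1979), 97--122.

\bibitem[TD15]{TD15} R. D. Tucker-Drob, \emph{Mixing actions of countable groups are almost free}, Proc. Amer. Math. Soc. 143 (2015), 5227--5232; arXiv:1208.0655.

\bibitem[Ve12]{Ve12} A. M. Vershik, \emph{Totally nonfree actions and the infinite symmetric group}, Mosc. Math. J. 12 (2012), 193--212.

\bibitem[We03]{We03} B. Weiss, \emph{Actions of amenable groups}, in: Topics in dynamics and ergodic theory, London Math. Soc. Lecture Note Ser. 310, Cambridge Univ. Press, 2003, 226--262.

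\end{thebibliography}

\end{document}
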